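\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\GL}{GL}
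\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Frobenius dynamics]{The Frobenius dynamics of $F$-divided sheaves in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Representations of the \'etale fundamental group and $F$-divided sheaves on a smooth projective variety appear as the periodic points and the backward orbits of one rational map, the Frobenius pullback on the representation space. We determine, up to one borderline case, which dynamical systems arise from this map. On an invariant subvariety it has zero differential and dynamical degree at most $p^2$. Conversely, every dominant rational self-map of a variety with zero differential and dynamical degree less than $p^2$ is birationally conjugate to the Frobenius pullback on a family of framed polystable bundles over a smooth projective curve.
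\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. On the Jacobian of a curve over $k$, pullback by the absolute Frobenius is multiplication by $p$. Its periodic points are the characters $\pi_1^{\et}\to k^\times$, and its backward orbits are the $F$-divided line bundles. For abelian varieties over finite fields we also know which Frobenius actions exist: Weil's theorem gives a numerical condition, and the Honda--Tate theorem \cite{Tate} says that it is sufficient. In this paper we prove two statements of the same shape for bundles of higher rank.

Let $X$ be a smooth connected projective variety over $k$ with a point $\xi$. Let $R_X$ be the representation space, which parametrizes semistable bundles with trivial Chern classes and a frame at $\xi$. For $Q=p^a$, $a\geq1$, call a subvariety $N\subseteq R_X$ a \emph{Frobenius family of level $Q$} if pullback by the $a$-th power of Frobenius induces a dominant rational map $\Phi\colon N\dashrightarrow N$.

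These families connect $\pi_1^{\et}(X)$ with $F$-divided sheaves. If $(E_i)_{i\geq0}$ is an $F$-divided sheaf, then the components of the Zariski closure of its framed terms $E_i$, $i\gg0$, are Frobenius families. Over $\bar\F_p$ their periodic points are dense \cite{Hru} and come from representations of $\pi_1^{\et}(X)$ \cite{LS}. The comparison theorems of \cite{EM,Sun,SZ,Lan} rest on this mechanism. They treat $(N,\Phi)$ as an unknown dynamical system, and our aim is to find out what it can be.

Write $\deg\Phi^m$ for the degree of $\Phi^m$ with respect to a polarization, and let $\lambda(\Phi)=\limsup_m(\deg\Phi^m)^{1/m}$ be the first dynamical degree.

\begin{thmI}[cf.~Theorem \ref{bound}]\label{ThmI}
Let $(N,\Phi)$ be a Frobenius family of level $Q$ and positive dimension on a smooth projective variety. Then
\[
\Phi^*k(N)\subseteq k(N)^Q\qquad\text{and}\qquad \deg\Phi^m=O(Q^{2m}).
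\]
In particular $\lambda(\Phi)\leq Q^2$.
\end{thmI}

For $Q=p$ the first condition says that $d\Phi=0$. Our main result is that below the bound there is no other restriction, either on the variety or on the map.

\begin{thmI}[cf.~Theorem \ref{realization} and Corollary \ref{dense}]\label{ThmII}
Let $\Phi$ be a dominant rational self-map of a $k$-variety $N$ of positive dimension, such that
\[
\Phi^*k(N)\subseteq k(N)^Q\qquad\text{and}\qquad\lambda(\Phi)<Q^2 .
\]
Then $(N,\Phi)$ is birationally conjugate to a Frobenius family of level $Q$ on a smooth projective curve. The general member is polystable, and the map to the coarse moduli space of semistable bundles is generically finite. If $k$ is uncountable, then the family contains a Zariski dense set of terms of a single $F$-divided sheaf.
\end{thmI}

For example, let $V$ be any dominant rational self-map of a variety over $\F_Q$. Its composite with the Frobenius endomorphism occurs at level $Q$ if $\lambda(V)<Q$, and does not occur if $\lambda(V)>Q$. It follows that, for odd $p$, the growth rate of Frobenius on a family of bundles can be a transcendental number (Corollary \ref{finitefield}).

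We leave two questions open. When $\lambda(\Phi)=Q^2$, some systems occur and others do not (Example \ref{border}), and we do not classify them. We also do not decide whether the surjectivity of the morphism can be dropped from \cite[Theorem II]{SZ}.

\medskip
\textbf{Methodology.}
Theorem \ref{ThmI} is a height estimate for the jets of sections of a Frobenius pullback. The proof of Theorem \ref{ThmII} has three steps.
\begin{itemize}
\item A rational map of degree $d$ is evaluated by solving linear equations modulo $y^M$, where $y$ is a coordinate on $\PP^1$ and $M=O(d)$. Matrix factorizations keep $M$ linear in $d$, at the cost of a large rank. This linearity is what gives the sharp bound.
\item On a cover of $\PP^1$ we modify the trivial bundle at two points. One modification stores the argument of the map, and the other stores the equations. If $q$ exceeds a fixed multiple of $M$, then pulling back by the $q$-Frobenius solves the equations.
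\item When $\lambda(\Phi)<Q^2$, this applies to a high iterate of $\Phi$. We return to $\Phi$ by a cyclic direct sum. The canonical connection on a Frobenius pullback shows that no part of $k(N)$ is lost.
\end{itemize}

\textbf{Existing literature.}
The use of Frobenius families goes back to Esnault--Mehta \cite{EM}, and their framed form to Sun \cite{Sun}. Our starting point is the work of Sun--Zhang \cite{SZ}, which was extended by Langer \cite{Lan}.

On the whole moduli space of bundles over a curve, the relative form of $\Phi$ is the generalized Verschiebung. Laszlo--Pauly \cite{LP} showed that in rank two and genus two it is given by polynomials of degree $p$; this is the model for Theorem \ref{ThmI}. Its generic degree is studied in \cite{Oss,KW,Zha}, and its periodic points in \cite{DM}. Laszlo \cite{Las} found a curve of bundles fixed by its square. These works start from a curve and compute the map, while Theorem \ref{ThmII} starts from the map.

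Two algebraic ingredients are known. They are the linear matrix factorizations of Backelin--Herzog \cite{BH}, and the fact that general matrices expand subspaces (cf.~\cite{Rei}). We include short proofs of the forms that we need.

\section*{Notation and Conventions}
\begin{enumerate}
\item Varieties are integral. Fields and algebras contain $k$, and their homomorphisms are $k$-linear, unless another ground field is named.
\item For a power $q$ of $p$, we write $F_q$ for the absolute $q$-Frobenius of a scheme and $K^q$ for the subfield of $q$-th powers of a field $K$. For a matrix $u$, the matrix $u^{[q]}$ is obtained by raising each entry to the $q$-th power.
\item If $E$ is a bundle on $X_K$ and $\iota\colon K\to\sA$ is a homomorphism, then $\iota^*E$ is the base change to $X_\sA$. This operation commutes with $F_q^*$.
\item An $F$-divided sheaf is a sequence of bundles $(E_i)_{i\geq0}$ with isomorphisms $F_p^*E_{i+1}\cong E_i$.
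\end{enumerate}

\section{Preliminaries}

\subsection{The representation space}
A \emph{frame} of a bundle $E$ of rank $r$ is an isomorphism $\beta\colon\xi^*E\cong\sO^{\oplus r}$. Consider framed bundles that are Gieseker semistable, have numerically trivial Chern classes, and have Jordan--H\"older factors locally free at $\xi$. In each rank they have a fine moduli space $R_X$ of finite type over $k$ (\cite[Theorem 2.3]{Sun}, in the form of \cite[\S1.2]{Lan}). On a curve the conditions mean that $E$ is semistable of degree $0$, and we write $\sM_X$ for the coarse moduli space of such bundles.

For $(E,\beta)\in R_X(K)$, let $\kappa(E,\beta)\subseteq K$ be the residue field of the corresponding point. It is the smallest subfield to which $(E,\beta)$ descends. Up to birational equivalence, a Frobenius family of level $Q$ is therefore a finitely generated field $K$, an embedding $\sigma=\Phi^*\colon K\to K$, and a point $(E,\beta)\in R_X(K)$ with
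\begin{equation}\label{family}
\kappa(E,\beta)=K,\qquad F_Q^*(E,\beta)\cong\sigma^*(E,\beta).
\end{equation}
For $q>1$, the bundle $F_q^*E$ has a \emph{canonical connection} relative to $K$, for which sections pulled back from $E$ are horizontal.

\begin{lem}\label{descent}
\begin{enumerate}
\item If $(E,\beta)$ descends to $K_0$ and $q>1$, then $F_q^*(E,\beta)$ descends to $K_0^q$ together with its canonical connection.
\item Let $X$ be a curve. If a direct sum of framed semistable bundles of degree $0$ descends to $K_0$, then so does each summand.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The transition matrices and the frame are replaced by their entrywise $q$-th powers. The $q$-th power of a section of $\sO_X\otimes_kK_0$ lies in $\sO_X\otimes_kK_0^q$ and has zero differential.

(2) Let $(E_0,\beta_0)$ be the descent. Since $\Hom(E_0,E_0(-\xi))=0$, evaluation at $\xi$ embeds $\mathrm{End}(E_0)$ in $\Mat_r(K_0)$, compatibly with extension of scalars. The projector onto a summand evaluates to a matrix over $k$. Hence it lies in $\mathrm{End}(E_0)$.
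\end{proof}

\subsection{Heights and degrees}\label{heights}
Let $K=k(N)$ with $\dim N>0$. Fix a projectively normal model $\bar N\subseteq\PP^n$ lying in no coordinate hyperplane, with generic point $x=(1:x_1:\dots:x_n)$. The height of a point $u$ of a projective space over $K$ is
\[
h(u)=\sum_Z\max_i(-\ord_Zu_i)\deg Z,
\]
where $Z$ runs over the prime divisors of $\bar N$. For $\sigma=\Phi^*$ we have $\deg\Phi^m=h(\sigma^mx)$. Its order of growth does not depend on the model.

\begin{lem}\label{height}
\begin{enumerate}
\item Suppose that $K$ is algebraic over the field generated by the ratios of the coordinates of $u$. Then there is a constant $C$ with $h(\iota x)\leq Ch(\iota u)$ for all $\iota\colon K\to K$.
\item If $h(1:v_1:\dots:v_n)=d$, then $v_i=P_i(x)/P_0(x)$ for polynomials $P_i\in k[T_1,\dots,T_n]$ of degree at most $d$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $x_i$ is a root of a nonzero polynomial whose coefficients are forms in $u$ of a common degree $d_i$. By Gauss's lemma, the height of a root is at most that of the vector of coefficients. So we can take $C=\sum d_i$.

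(2) The least common polar divisor $Z$ of the $v_i$ has degree $d$. Its pushforward under a finite linear projection $\bar N\to\PP^{\dim N}$ is defined by a form $P_0$ of degree $d$. The divisor of $P_0$ on $\bar N$ contains $Z$. Thus the $v_iP_0$ are sections of $\sO_{\bar N}(d)$, and they are forms by projective normality.
\end{proof}

\subsection{Two lemmas on matrices}
A \emph{pencil} is a square matrix over $k[T_1,\dots,T_n]$ with entries of degree at most one.

\begin{lem}[cf.~\cite{BH}]\label{clifford}
Let $P_0,\dots,P_n$ be polynomials of degree at most $d$, where $p\nmid d$. There are pencils $L_0,\dots,L_n$ of a common even size $\rho$ with $L_i^d=P_i\cdot1$.
\end{lem}
\begin{proof}
A monomial is a product of $d$ factors of degree at most one, and the cyclic shift matrix weighted by these factors is a $d$-th root of it. Suppose that $L^d=P$ and $L'^d=P'$. Choose a primitive $d$-th root of unity $\zeta$ and constant matrices $u,v$ with $u^d=v^d=1$ and $uv=\zeta vu$. The two summands of $L\otimes1\otimes u+1\otimes L'\otimes v$ commute up to $\zeta$, so the $d$-th power of this pencil is $P+P'$. Finally, tensor with identity matrices to adjust the sizes.
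\end{proof}

For a field $\Omega$, a subspace $W\subseteq\Omega^r$ and a matrix $u$, let $\partial_W(u)$ be the rank of the map $W\to\Omega^r/W$ induced by $u$. Both $\partial_W(u+v)$ and $\partial_W(uv)$ are at most $\partial_W(u)+\partial_W(v)$. In the next lemma it is essential that the degree does not depend on $r$.

\begin{lem}\label{theta}
Put $C_0=3^{21}$. For every even $r$ there is $\theta\in\SL_r(k[z])$ with $\theta(0)=1$, such that $\theta$ and $\theta^{-1}$ have degree at most $C_0$ and the following holds. Write
\[
z\,\theta^{-1}\frac{d\theta}{dz}=\sum_{l\geq1}\omega_lz^l .
\]
For every field $\Omega$ and every $W\subseteq\Omega^r$ of dimension $0<t<r$, there is an $l$ with
\[
\partial_W(\omega_l)>\tfrac1{16}\min(t,r-t).
\]
In particular, the $\omega_l$ generate the algebra $\Mat_r(k)$.
\end{lem}
\begin{proof}
Let $\eta=\lfloor\min(t,r-t)/2\rfloor$. For fixed $W$, the matrices with $\partial_W\leq\eta$ have codimension $(t-\eta)(r-t-\eta)\geq t(r-t)/4$. The Grassmannian has dimension $t(r-t)$. So for five general matrices $u_1,\dots,u_5\in\Mat_r(k)$ and all $t$, the subscheme of the Grassmannian defined by $\partial_W(u_i)\leq\eta$, $1\leq i\leq5$, is empty.

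Cut each $u_i$ into four blocks of size $r/2$. Let $\nu_0=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and let $\nu_1,\dots,\nu_{20}$ be the matrices $\left(\begin{smallmatrix}0&v\\0&0\end{smallmatrix}\right)$, where $v$ runs over these blocks. Each $u_i$ has the form $\nu_{j_1}+\nu_{j_2}\nu_0+\nu_0\nu_{j_3}+\nu_0\nu_{j_4}\nu_0$, with eight factors in all. Hence for each $W$ some $\nu_j$ has $\partial_W(\nu_j)>\min(t,r-t)/16$.

Choose $\ell\in\{2,3\}$ different from $p$, and put
\[
\theta=\prod_{j=0}^{20}(1+z^{\ell^j}\nu_j),\qquad\theta_j=\prod_{i>j}(1+z^{\ell^i}\nu_i).
\]
Since $\nu_j^2=0$, the degree bounds hold and $z\theta^{-1}\theta'=\sum_j\ell^jz^{\ell^j}\theta_j^{-1}\nu_j\theta_j$. The exponents in the $j$-th summand are congruent to $\ell^j$ modulo $\ell^{j+1}$. Therefore $\omega_{\ell^j}=\ell^j\nu_j$. The last assertion follows from Burnside's theorem.
\end{proof}

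\subsection{Covers of the projective line}

\begin{lem}\label{curve}
Let $\LL$ be a separable extension of $k((1/y))$ of degree $\delta\geq2$, and let $b\geq1$. There is a smooth projective curve $X$ with a separable map $y\colon X\to\PP^1$ of degree $\delta$ such that:
\begin{enumerate}
\item there is a single point $o$ over $0$ and a single point $\xi$ over $\infty$, and the completion of $k(X)$ at $\xi$ is $\LL$;
\item for every algebraically closed field $\Omega$, each function in $\Omega(X)$ of degree at most $b$ lies in $\Omega(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
By weak approximation and Krasner's lemma, we may prescribe the completions of an extension of $k(y)$ of degree $\delta$ at finitely many places. Prescribe $\LL$ at $\infty$, and ramification indices $(\delta-1,1)$ at $1$. Prescribe total ramification at $0$ and at so many further places that the genus of $X$ exceeds $b\delta$.

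Suppose that the map factors as $X_\Omega\to X'\to\PP^1_\Omega$, where the first arrow has degree greater than one. The fibre of this arrow through an unramified point over $1$ must contain the other point over $1$. Then $X'$ has only one point over $1$, and it is unramified, so $X'=\PP^1_\Omega$. Consequently any $f\notin\Omega(y)$ satisfies $\Omega(X)=\Omega(y,f)$. Riemann's inequality bounds the genus of such a field by $(\delta-1)(\deg f-1)$ \cite[\S3.11]{Sti}. Hence $\deg f>b$.
\end{proof}

\section{The case of maps of small degree}

In this section we realize a map whose degree is small compared with the power of Frobenius.

\begin{prop}\label{main}
There is an absolute constant $C_1$ with the following property. Let $K=k(x_1,\dots,x_n)$, let $q$ be a power of $p$, and let $s\colon K\to K$ satisfy
\[
s(x_i)=\bigl(P_i(x)/P_0(x)\bigr)^q\qquad(1\leq i\leq n),
\]
where $P_0,\dots,P_n$ are polynomials of degree at most $d$ with $P_i(x)\neq0$, and $n,d\geq1$. If $q\geq C_1nd$, then there are a pointed smooth projective curve $(X,\xi)$ over $k$ and a framed bundle $(\sE,\beta)$ on $X_K$ such that:
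\begin{enumerate}
\item $F_q^*(\sE,\beta)\cong s^*(\sE,\beta)$;
\item $\sE$ and all its Frobenius pullbacks are geometrically stable of degree $0$;
\item $\kappa(F_{q_1}^*(\sE,\beta))=K^{q_1}$ for every power $q_1$ of $p$ with $1\leq q_1<q$;
\item for such $q_1$, two embeddings $\iota_1,\iota_2$ of $K$ in a field are equal if $\iota_1^*F_{q_1}^*\sE\cong\iota_2^*F_{q_1}^*\sE$.
\end{enumerate}
\end{prop}

Replacing $d$ by $d+1$ if necessary, we assume that $p\nmid d$. Put $M=2dn+2$, and choose $e\in\{128(M+1),\,128(M+1)+1\}$ prime to $p$. We take $C_1$ so large that $q\geq C_1nd$ implies
\begin{equation}\label{large}
q-1>2C_0e+2M+1 .
\end{equation}

\subsection{A linear system that evaluates the map}
Let $L_0,\dots,L_n$ be the pencils of size $\rho$ from Lemma \ref{clifford}. Define pairs of pencils
\[
(A_M,B_M),\ (A_{M-1},B_{M-1}),\ \dots,\ (A_3,B_3)
\]
by listing, for $i=1,\dots,n$ in turn, $d$ copies of $(L_i,1)$ followed by $d$ copies of $(1,L_{i-1})$. Put $(A_2,B_2)=(0,1)$.

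Call $w\in K^n$ \emph{admissible} if all $P_i(w)$ are nonzero. Then all $B_j(w)$ are invertible, and we define $\gamma_0,\dots,\gamma_M\in\Mat_\rho(K)$ by
\[
\gamma_M=1,\qquad\gamma_{j-1}B_j(w)=\gamma_jA_j(w)\quad(2\leq j\leq M),\qquad\gamma_0=0 .
\]
By the choice of the pencils,
\begin{equation}\label{gamma}
\gamma_{M-2di}=P_i(w)/P_0(w)\quad(0\leq i\leq n),\qquad\gamma_1=0 .
\end{equation}
For a polynomial matrix $\sum f_jy^j$ with $\rho$ rows, put $\Lambda_w(\sum f_jy^j)=\sum_{j\leq M}\gamma_jf_j$.

We use block matrices with blocks of size $\rho$, indexed by the symbols
\[
0,\dots,n;\qquad0',\dots,n';\qquad1'',\dots,n'';\qquad[2],\dots,[M].
\]
Their total size $r=\rho(3n+M+1)$ is even. Let $\eps_\alpha$ be the block column of the identity matrix with index $\alpha$. For a pencil $A=A^{(0)}+\sum_iA^{(i)}T_i$, put $\langle A\rangle=\sum_{i=0}^n\eps_iA^{(i)}$. Define $U\in\Mat_r(k[y])$ by
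\[
U\eps_i=0,\quad U\eps_{i'}=y^{M-2di}\eps_0,\quad U\eps_{i''}=y^M\eps_i,\quad U\eps_{[j]}=y^{j-1}\langle B_j\rangle-y^j\langle A_j\rangle .
\]
Then $U^2=0$, so $H=1+U$ and $H^{-1}=1-U$ have degree at most $M$. Let $J=\{0,[2],\dots,[M]\}$, a set of $M$ indices. Let $D$ be the block diagonal matrix equal to $y$ at the indices in $J$ and to $1$ elsewhere. Let $\Pi$ be the permutation matrix that exchanges $i$ and $i'$ for $0\leq i\leq n$.

A block row $\psi$ over $K$ is \emph{of type $w$} if $\psi_0=1$ and $\psi_i=w_i\cdot1$ for $1\leq i\leq n$. In that case $\psi\langle A\rangle=A(w)$, so $\psi U$ depends only on $w$. For admissible $w$ we may therefore define a block row
\[
\phi(w)=\Lambda_w(\psi UD)\,\Pi .
\]
Its entries are rational functions of $w$ over $k$, whose denominators are products of the $P_i$. By \eqref{gamma},
\begin{equation}\label{output}
\phi(w)_i=P_i(w)/P_0(w),\qquad\phi(w)_{i''}=w_i .
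\end{equation}

\begin{lem}\label{system}
Let $w$ be admissible and let $\psi$ be of type $w$. There is $S\in\Mat_r(K)$, with zero block rows outside $J$, such that $\tau_0=H(D-S)\Pi$ satisfies
\[
\psi\tau_0\equiv y^M\phi(w)\pmod{y^{M+1}} .
\]
Moreover $\det\tau_0=\pm y^{M\rho}$, and $\tau_0$ and $y^M\tau_0^{-1}$ are polynomial matrices of degrees at most $M+1$ and $2M$ respectively.
\end{lem}
\begin{proof}
The block columns of $\psi H$ with index in $J$ are
\[
1\qquad\text{and}\qquad\psi_{[j]}+y^{j-1}B_j(w)-y^jA_j(w)\quad(2\leq j\leq M).
\]
As the $B_j(w)$ are invertible, their columns form a $K$-basis of $(K[y]/y^M)^\rho$. So there is a unique $S$ of the required shape with $\psi H(D-S)\equiv0$ modulo $y^M$. The coefficient of $y^M$ in $\psi H(D-S)$ is then obtained by applying $\Lambda_w$. Now $\Lambda_w$ kills the block columns displayed above, hence it kills $\psi HS$. It also kills $\psi D$, because $\gamma_0=\gamma_1=0$. The coefficient is therefore $\Lambda_w(\psi UD)$, which proves the congruence.

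The polynomial $\det(D-S)$ is monic of degree $M\rho$. Let $G$ be the identity matrix with its block row $0$ replaced by $\psi$; it has determinant $1$. By the congruence, $G\tau_0=\mathrm{diag}(y^M,1,\dots,1)\,G'$ for a polynomial matrix $G'$. Comparing determinants gives $\det G'=\pm1$. Thus $\det\tau_0=\pm y^{M\rho}$, and $y^M\tau_0^{-1}$ is polynomial. Finally $D-S=D(1-S/y)$, so $\tau_0^{-1}=\Pi(1-S/y)^{-1}D^{-1}H^{-1}$ has a pole of order at most $M$ at infinity.
\end{proof}

From now on we put
\[
\phi=\phi(x),\qquad\psi=\phi^{[q]}.
\]
By \eqref{output}, the row $\psi$ is of type $w=s(x)$. This $w$ is admissible, and $\phi(w)=s(\phi)$. Let $S$ and $\tau_0$ be given by Lemma \ref{system}, and $\theta$ by Lemma \ref{theta}. Set
\[
\tau=\theta(y^e)\,\tau_0\in\GL_r(K[y^{\pm1}]),\qquad c=\theta(y^e)HD\Pi\in\GL_r(k[y^{\pm1}]).
\]
Since $e>M$ and $\theta(0)=1$, we obtain
\begin{equation}\label{tau}
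\psi\tau\equiv y^Ms(\phi)\pmod{y^{M+1}},\qquad c^{-1}\tau=1-y^{-1}\Pi S\Pi .
\end{equation}

\subsection{The bundle and its Frobenius structure}
The Lang map $g\mapsto g^{[q]}g^{-1}$ is a finite \'etale cover of $\GL_r$. So there are a finite separable extension $\LL$ of $k((1/y))$ and a matrix $g\in\GL_r(\LL)$ with
\[
g^{[q]}=cg .
\]
We enlarge $\LL$ so that its degree $\delta$ is divisible by $q-1$. Give matrices over $\LL$ the maximum norm, so that $|y|>1$. The equation for $g$ and its inverse give $|g|^q\leq|c||g|$ and $|g^{-1}|^q\leq|g^{-1}||c^{-1}|$. Also $|c||c^{-1}|\leq|y|^{2C_0e+2M+1}$. Hence \eqref{large} yields
\begin{equation}\label{small}
|g|\,|g^{-1}|<|y| .
\end{equation}

Let $(X,o,\xi)$ be the curve of Lemma \ref{curve} for this $\LL$ and $b=2r\delta$. Put $\mu=M\delta/(q-1)$. This is an integer with $0<\mu<\delta$. Define $\sE$ on $X_K$ to be $\sO^{\oplus r}$ away from $o$ and $\xi$, with completed stalks
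\[
\hat\sE_o=\{v\in\hat\sO_o^{\oplus r}\mid\phi v\equiv0\bmod\fm_o^{\mu}\},\qquad\hat\sE_\xi=g\,\hat\sO_\xi^{\oplus r}.
\]
The columns of $g$ define the frame $\beta$. Thus $(\sE,\beta)$ is described by the data $(\phi,\mu,g)$. In the same way $s^*(\sE,\beta)$ is described by $(s(\phi),\mu,g)$, and $F_q^*(\sE,\beta)$ by $(\psi,q\mu,g^{[q]})$. Away from $o$ and $\xi$, the canonical connection on $F_q^*\sE$ is the trivial one.

\begin{lem}\label{frobenius}
The matrix $\tau$ is an isomorphism $s^*(\sE,\beta)\to F_q^*(\sE,\beta)$.
\end{lem}
\begin{proof}
Away from $o$ and $\xi$ it is invertible. Let $v$ be a section of $s^*\sE$ near $o$. By \eqref{tau}, $\psi\tau v$ vanishes at $o$ to order at least $M\delta+\mu=q\mu$. So $\tau v$ is a section of $F_q^*\sE$. The two lattices have colengths $\rho\mu$ and $\rho q\mu$ in $\hat\sO_o^{\oplus r}$. The difference is $\rho M\delta=\ord_o\det\tau$, so $\tau$ is an isomorphism at $o$.

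At $\xi$, the matrix of $\tau$ in the given bases is
\[
(g^{[q]})^{-1}\tau g=g^{-1}c^{-1}\tau g=1-y^{-1}g^{-1}\Pi S\Pi g .
\]
By \eqref{small} it is integral and congruent to $1$. So $\tau$ is an isomorphism at $\xi$ and respects the frames.
\end{proof}

\subsection{Stability}
The factor $\theta(y^e)$ was not needed for Lemma \ref{frobenius}. Its purpose is that the gaps between its exponents split one differential equation into many algebraic ones.

\begin{lem}\label{stable}
The bundle $\sE$ and its Frobenius pullbacks are geometrically stable of degree $0$.
\end{lem}
\begin{proof}
We work over $\Omega=\bar K$. Lemma \ref{frobenius} gives $q\deg\sE=\deg\sE$ and $q\,\mu_{\max}(\sE)\leq\mu_{\max}(\sE)$, where $\mu_{\max}$ is the maximal slope. So $\sE$ is semistable of degree $0$.

Suppose that $\sE$ has a subbundle of degree $0$ and rank $0<t<r$, and put $t_0=\min(t,r-t)$. Pulling it back by $F_q$ and applying $\tau^{-1}$, we get a subbundle $\sS\subseteq s^*\sE$ of degree $0$ such that $\tau\sS$ is stable under $d/dy$.

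Let $Z=\delta o+\delta\xi$. Both $s^*\sE$ and its dual are contained in $\sO(Z)^{\oplus r}$. Take top exterior powers of $\sS$ and of its annihilator. This shows that the Pl\"ucker morphism of the generic fibre of $\sS$ has degree at most $2t_0\delta$ on $X_\Omega$. By Lemma \ref{curve}, this generic fibre comes from a subspace $W_0\subseteq\Omega(y)^r$, whose Pl\"ucker degree on $\PP^1$ is at most $2t_0$.

Put $W=\tau_0W_0$. Use the degree bound of Lemma \ref{system} for $\tau_0$ if $t=t_0$, and otherwise the bound for $y^M\tau_0^{-1}$ on the annihilator. In both cases $W$ has Pl\"ucker degree at most $2(M+1)t_0$. Bundles on $\PP^1$ split. So $W$ has a basis of polynomial vectors whose degrees add up to at most $2(M+1)t_0$, and so does its annihilator. In each basis, at most $4(M+1)t_0/e\leq t_0/32$ vectors have degree at least $e/2$.

Let $v\in W$ and $v^*\in W^\perp$ be basis vectors of degree less than $e/2$. Since $\theta(y^e)W$ is stable under $d/dy$, we have
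\[
v^*\Bigl(y\frac{dv}{dy}\Bigr)+e\sum_{l\geq1}y^{el}\,v^*\omega_lv=0 .
\]
The first term and all the $v^*\omega_lv$ are polynomials of degree less than $e$, and $p\nmid e$. Hence $v^*\omega_lv=0$ for all $l$. It follows that $\partial_W(\omega_l)\leq t_0/16$ for all $l$, which contradicts Lemma \ref{theta}.

Thus $\sE$ is stable, and so is $F_{q^j}^*\sE\cong(s^j)^*\sE$ for every $j$. The intermediate pullbacks are stable too, since a bundle with a stable Frobenius pullback is stable.
\end{proof}

\subsection{The field of definition}
The bundle $F_q^*\sE$ remembers only the subfield $s(K)$. Together with its connection it remembers all of $K^q$.

\begin{lem}\label{rigid}
Let $\iota_1,\iota_2\colon K\to\sA$ be homomorphisms to a commutative algebra. If $\iota_1^*F_q^*\sE$ and $\iota_2^*F_q^*\sE$ are isomorphic as bundles with connection, then $\iota_1(x_i^q)=\iota_2(x_i^q)$ for all $i$.
\end{lem}
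\begin{proof}
Let $u$ be the matrix of such an isomorphism away from $o$ and $\xi$, so that $du=0$. Then $v=\iota_2(\tau)^{-1}u\,\iota_1(\tau)$ is an isomorphism $\iota_1^*s^*\sE\to\iota_2^*s^*\sE$. Its entries have poles of order at most $\mu<\delta$ at $o$. By \eqref{small} they have poles of order less than $\delta$ at $\xi$. Lemma \ref{curve} gives $H^0(X,\sO((\delta-1)(o+\xi)))=k$. Hence $v\in\GL_r(\sA)$.

Put
\[
u_0=\theta(y^e)^{-1}u\,\theta(y^e)=\iota_2(\tau_0)\,v\,\iota_1(\tau_0)^{-1}.
\]
By Lemma \ref{system}, this is a Laurent polynomial in $y$ with exponents in $[-M,2M+1]$. Since $X\to\PP^1$ is separable, the equation $du=0$ becomes
\[
y\frac{du_0}{dy}+e\sum_{l\geq1}y^{el}[\omega_l,u_0]=0 .
\]
As $e>3M+1$, the terms involve disjoint sets of powers of $y$. So $u_0$ commutes with every $\omega_l$. By Lemma \ref{theta}, $u=u_0=f\cdot1$ for some $f\in\sA[y^{\pm1}]$.

We now have $(D-\iota_2(S))\,\Pi v\Pi=f\,(D-\iota_1(S))$. Comparing block rows outside $J$ shows that $f\in\sA^\times$. So the two bundles have the same lattice at $o$, and $\iota_1(\psi)$ and $\iota_2(\psi)$ have the same kernel in $\sA^r$. Both rows have the block $1$ at the index $0$, hence they are equal. Finally $\psi_{i''}=x_i^q$ by \eqref{output}.
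\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Parts (1) and (2) are Lemmas \ref{frobenius} and \ref{stable}. Write $q=q_1q_2$, so that $q_2>1$.

For (3), let $K_0=\kappa(F_{q_1}^*(\sE,\beta))$. By Lemma \ref{descent}, we have $K_0\subseteq K^{q_1}$, and $F_q^*\sE$ descends with its connection to $K_1=K_0^{q_2}$. Apply Lemma \ref{rigid} to the two maps $K\to K\otimes_{K_1}K$. Their equalizer is $K_1$, so $x_i^q\in K_1$. Thus $x_i^{q_1}\in K_0$ for all $i$, and $K_0=K^{q_1}$.

For (4), pull the isomorphism back by $F_{q_2}$. It becomes horizontal, so $\iota_1(x_i)^q=\iota_2(x_i)^q$ by Lemma \ref{rigid}. In a field this forces $\iota_1(x_i)=\iota_2(x_i)$.
\end{proof}

\section{For general $\Phi$}

We use the notation of \S\ref{heights}, with $K=k(N)$ and $\sigma=\Phi^*$.

\subsection{The upper bound}

\begin{thm}\label{bound}
Let $(N,\Phi)$ be a Frobenius family of level $Q$ and positive dimension on a smooth projective variety $X$. Then $\sigma(K)\subseteq K^Q$ and $\deg\Phi^m=O(Q^{2m})$.
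\end{thm}
\begin{proof}
Let $(E,\beta)$ be the generic member, of rank $r$. By \eqref{family} and Lemma \ref{descent}, we have $\sigma(K)=\kappa(F_Q^*(E,\beta))\subseteq K^Q$.

\medskip\noindent\textbf{Reduction to a curve.}
Apply the Enriques--Severi--Zariski lemma repeatedly to the bounded family parametrized by $N\times N$. It gives a smooth complete intersection curve $C\ni\xi$ such that $\Hom(E_1,E_2)=\Hom(E_1|_C,E_2|_C)$ for any two geometric members. So a geometric point of $N$ is determined by the restriction of its framed bundle to $C$. From now on $E$ denotes this restriction.

Choose a line bundle $L$ on $C$, trivialized near $\xi$, such that $E\otimes L$ and $E^\vee\otimes L$ are globally generated. Then $E$ is a subbundle of a sum of copies of $L$, and there is an exact sequence
\[
0\longrightarrow E\longrightarrow L^{\oplus r_1}\xrightarrow{\ u\ }L'^{\oplus r_2}
\]
on $C_K$, with $L'$ a line bundle on $C$. Extend $\beta$ to a linear map $\tilde\beta\colon K^{r_1}\to K^r$. Fix an integer $\nu>2(r+1)\deg L$.

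\medskip\noindent\textbf{Jets.}
Let $q=Q^m\geq\nu$. Any local trivialization of $E$ lifting $\beta$ gives a trivialization of $F_q^*E$, which modulo $\fm_\xi^\nu$ is independent of the lift. Let
\[
\Theta_m\subseteq(\sO_{C,\xi}/\fm_\xi^\nu)^{\oplus r}\otimes_kK
\]
be the space of jets of global sections of $F_q^*E\otimes L$. Since $F_q^*E\cong(\sigma^m)^*E$, its dimension is $h^0(E\otimes L)$. By \eqref{family} we have $\Theta_{m+1}=\sigma(\Theta_m)$. We regard $\Theta_m$ as a point of a projective space through its Pl\"ucker coordinates.

We claim that $K$ is algebraic over the field of definition of $\Theta_m$. Suppose that two embeddings $\iota_1,\iota_2$ of $K$ in an algebraically closed field take $\Theta_m$ to the same space $\Theta$. Put $E_i=\iota_i^*F_q^*E$. The image of $\Theta\otimes\sO\to(E_1\oplus E_2)\otimes L$ surjects onto both factors. The wedge product of any $r+1$ sections from $\Theta$ vanishes to order $\nu$ at $\xi$. It is therefore zero, being a section of a sum of copies of $L^{2(r+1)}$. So the image has rank $r$, and it is the graph of an isomorphism $E_1\cong E_2$ that respects the frames. Hence $\iota_1\sigma^m=\iota_2\sigma^m$. As $K$ is finite over $\sigma^m(K)$, the claim follows.

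By Lemma \ref{height}(1), it now suffices to show that $h(\Theta_m)=O(q^2)$.

\medskip\noindent\textbf{The estimate.}
Write $u=\sum_iu_i\otimes t_i$, with $u_i$ defined over $k$ and $t_i\in K$. The space $H^0(F_q^*E\otimes L)$ is the kernel of
\[
\sum_iu_i^{[q]}\otimes t_i^q\colon H^0(C,L^{q+1})^{\oplus r_1}\otimes K\longrightarrow H^0(C,L'^q\otimes L)^{\oplus r_2}\otimes K .
\]
The source has dimension $O(q)$. By Cramer's rule, the kernel has a basis whose coordinates are polynomials of degree $O(q)$ in the $t_i^q$. To obtain a basis of $\Theta_m$, we take jets and apply $\tilde\beta^{[q]}$. The number of basis vectors does not depend on $m$. So the Pl\"ucker coordinates of $\Theta_m$ are polynomials of degree $O(q^2)$ in the $t_i$ and the entries of $\tilde\beta$. This gives $h(\Theta_m)=O(q^2)$.
\end{proof}

\subsection{Realization}

\begin{thm}\label{realization}
Let $\Phi$ be a dominant rational self-map of a variety $N$ of positive dimension, with $\sigma(K)\subseteq K^Q$ and $\lambda(\Phi)<Q^2$.
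\begin{enumerate}
\item For all large $m$, the system $(N,\Phi^m)$ is birationally conjugate to a Frobenius family of stable bundles of level $Q^m$ on a smooth projective curve.
\item The system $(N,\Phi)$ is birationally conjugate to a Frobenius family of level $Q$ on a smooth projective curve $X$. Its general member is polystable, and $N\dashrightarrow\sM_X$ is generically finite onto its image.
\end{enumerate}
\end{thm}
\begin{proof}
Put $q=Q^m$. Since $\sigma^m(K)\subseteq K^q$, we can write $\sigma^m(x_i)=v_i^q$ with $v_i\in K^\times$. Then
\[
d\coloneqq h(1:v_1:\dots:v_n)=\deg\Phi^m/q .
\]
The hypothesis $\lambda(\Phi)<Q^2$ implies that $d/q\to0$. Fix $m$ with $q\geq C_1nd$. By Lemma \ref{height}(2), Proposition \ref{main} applies to $s=\sigma^m$. Taking $q_1=1$ there, we obtain (1) from \eqref{family}.

For (2), put $q_1=Q^{m-1}$ and $K'=K^{1/q_1}$. The embedding $\sigma$ extends uniquely to $K'$, and $\sigma(K')\subseteq K'^Q$. Take $q_1$-th roots of the $x_i$ and of the coefficients of the $P_i$. Then Proposition \ref{main} applies to $(K',\sigma^m)$ with the same $n$ and $d$. Let $\sE$ be the resulting framed bundle on $X_{K'}$, and define framed bundles
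\[
\sE_j=F_{Q^j}^*(\sigma^{m-1-j})^*\sE\quad(0\leq j<m),\qquad(\sF,\beta)=\sE_0\oplus\dots\oplus\sE_{m-1}.
\]
The $\sE_j$ are geometrically stable of degree $0$.

We have $F_Q^*\sE_j\cong\sigma^*\sE_{j+1}$ for $j<m-1$, and $F_Q^*\sE_{m-1}\cong\sigma^*\sE_0$ by Proposition \ref{main}(1). So there is an isomorphism $F_Q^*\sF\cong\sigma^*\sF$ under which $\sigma^*\beta=\Gamma\cdot F_Q^*\beta$ for a permutation matrix $\Gamma$. By Lang's theorem there is an invertible matrix $\alpha$ over $k$ with $\alpha^{[Q]}=\alpha\Gamma$. Then
\[
F_Q^*(\sF,\alpha\beta)\cong\sigma^*(\sF,\alpha\beta).
\]

Each $\sE_j$ descends to $K'^{q_1}=K$ by Lemma \ref{descent}(1). On the other hand, Lemma \ref{descent}(2) and Proposition \ref{main}(3) give
\[
\kappa(\sF,\alpha\beta)=\kappa(\sF,\beta)\supseteq\kappa(\sE_{m-1})=K'^{q_1}=K .
\]
So $(\sF,\alpha\beta)$ is a point of $R_X(K)\subseteq R_X(K')$ that satisfies \eqref{family}.

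Finally, let $\iota$ be an embedding of $K$ in an algebraically closed field; it extends uniquely to $K'$. The image of $\iota^*\sF$ in $\sM_X$ determines its $m$ stable summands up to order. One of them is $\iota^*\sE_{m-1}$, which determines $\iota$ by Proposition \ref{main}(4). Hence at most $m$ embeddings have a given image, and $N\dashrightarrow\sM_X$ is generically finite onto its image.
\end{proof}

\subsection{$F$-divided sheaves and examples}

\begin{cor}\label{dense}
In Theorem \ref{realization}(2), suppose that $k$ is uncountable and write $Q=p^a$. There is an $F$-divided sheaf $(E_i)_{i\geq0}$ on $X$ whose terms $E_{ai}$, with suitable frames, form a Zariski dense subset of the family.
\end{cor}
\begin{proof}
After shrinking $N$, we identify it with a subvariety of $R_X$. Choose a countable algebraically closed field $k_0\subseteq k$ over which all the data are defined. A point of $N(k)$ that is generic over $k_0$ is an embedding $k_0(N)\to k$. Such a point $z_0$ exists. Since $\sigma$ is a finite embedding, we can successively choose generic points $z_i$ with $\Phi(z_{i+1})=z_i$. Let $E_{ai}$ be the bundle at $z_i$, and define the other terms by Frobenius pullback.

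The closure $Z$ of $\{z_i\}_{i\geq i_0}$ is independent of $i_0$ for large $i_0$. The map $\Phi$ sends a dense subset of $Z$ onto a dense subset, so it permutes the irreducible components. Let $Z_1$ be a component, and let $t\geq1$ be such that $\Phi^t$ maps $Z_1$ dominantly to itself. Let $k_1\supseteq k_0$ be the smallest field of definition of $Z_1$. It is finitely generated over $k_0$.

The map $\Phi^t$ factors, over $k_0$, through the relative Frobenius $N\to N^{(p)}$. The image of $Z_1$ in $N^{(p)}$ is defined over $k_1^p$, and hence so is $Z_1$. Thus $k_1$ is perfect, which forces $k_1=k_0$. But $Z_1$ contains a point generic over $k_0$. So $Z_1=N$.
\end{proof}

\begin{cor}\label{finitefield}
Let $V$ be a dominant rational self-map of a geometrically integral variety of positive dimension over $\F_Q$. Let $\Phi$ be its composite with the Frobenius endomorphism over $\F_Q$.
\begin{enumerate}
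\item If $\lambda(V)<Q$, then $\Phi$ is birationally conjugate over $k$ to a Frobenius family of level $Q$ on a curve.
\item If $\lambda(V)>Q$, then $\Phi$ is not birationally conjugate to a Frobenius family of level $Q$ on any smooth projective variety.
\end{enumerate}
In particular, for $p\neq2$ there is a Frobenius family on a curve whose dynamical degree is transcendental.
\end{cor}
\begin{proof}
The two maps commute, so $\lambda(\Phi)=Q\lambda(V)$. Now apply Theorems \ref{realization} and \ref{bound}. By the main theorem of \cite{BDJ}, over any field of characteristic different from $2$ there is a dominant rational self-map $V$ of $\PP^2$ with $\lambda(V)$ transcendental. Take it over $\F_p$, and choose $Q>\lambda(V)$.
\end{proof}

\begin{ex}
Theorem \ref{ThmI} has no counterpart for Frobenius descent, which is the direction in which the terms of an $F$-divided sheaf move. Fix an integer $b\geq3$. Let $V$ be the monomial automorphism of $\mathbb G_m^n$ given by the companion matrix of $T^n-bT+1$. Its dynamical degree is the spectral radius of that matrix. All roots have modulus at most $(b+1)^{1/(n-1)}$, and one lies in $(0,2/b)$. For large $n$ we get $\lambda(V)<p$ and $\lambda(V^{-1})>b/2$. So already at level $p$, the Verschiebung of a family can be birational with an inverse of arbitrarily large dynamical degree.
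\end{ex}

\begin{ex}\label{border}
Multiplication by $p$ on a nonzero Jacobian is a Frobenius family of level $p$ with $\lambda=p^2$. The map
\[
(t_1,t_2)\longmapsto(t_1^{p^2},\,t_1^{p}t_2^{p^2})
\]
also has zero differential and $\lambda=p^2$. The degree of its $m$-th iterate has order $mp^{2m}$, so by Theorem \ref{bound} it does not occur at level $p$. Thus the bound in Theorem \ref{ThmI} is attained, and the inequality in Theorem \ref{ThmII} must be strict.
\end{ex}

\end{document}
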